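\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LA}{{\mathfrak a}}
\newcommand{\LB}{{\mathfrak b}}
\newcommand{\LC}{{\mathfrak c}}
\newcommand{\LG}{{\mathfrak g}}
\newcommand{\LH}{{\mathfrak h}}
\newcommand{\LI}{{\mathfrak i}}
\newcommand{\LK}{{\mathfrak k}}
\newcommand{\LM}{{\mathfrak m}}
\newcommand{\LN}{{\mathfrak n}}
\newcommand{\LP}{{\mathfrak p}}
\newcommand{\LQ}{{\mathfrak q}}
\newcommand{\LR}{{\mathfrak r}}
\newcommand{\LS}{{\mathfrak s}}
\newcommand{\LU}{{\mathfrak u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
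\newtheorem{Thm}[theorem]{Theorem}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Submanifolds of Einstein solvmanifolds]
{Ricci rigidity for homogeneous submanifolds of Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C30; Secondary 53C25, 53C40, 22E25}
\keywords{Einstein solvmanifold, homogeneous submanifold, parabolic subgroup, Ricci curvature}

\begin{abstract}
Let $M$ be a homogeneous Einstein manifold with Einstein constant $\lambda<0$.
We show that the largest Ricci eigenvalue of every homogeneous submanifold of $M$
is at least $\lambda$, and we classify the submanifolds for which equality holds.
They are minimal and Einstein, and they can be read off from the roots of $M$.
This extends Tamaru's theorem on parabolic subgroups to all Einstein solvmanifolds,
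removes the Jacobi Star Condition of Kerr and Payne in the Einstein case,
and proves the converse.
For subgroups of an Iwasawa group, we prove the same rigidity for the scalar curvature.
An example shows that the classification fails without homogeneity.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{Einstein solvmanifold} is a simply-connected solvable Lie group
with a left-invariant Einstein metric, which in this paper always has negative scalar curvature.
The structure of these spaces is described by the work of Heber (\cite{H}) and Lauret (\cite{L}).
By theorems of B\"ohm and Lafuente (\cite{BL}, \cite{BL2}),
they exhaust the homogeneous Einstein manifolds of negative scalar curvature.
Tamaru (\cite{T}) found many examples inside symmetric spaces of noncompact type.
He showed that the solvable part of each parabolic subgroup is a minimal submanifold
whose Ricci curvature is the restriction of the ambient one,
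and he proposed the study of submanifolds with this property.

\medskip

The closest later work is due to Kerr and Payne (\cite{KP}).
They consider solvmanifolds of Iwasawa-type which have a set of simple roots,
and attach a subgroup to each proper subset of simple roots
whose reflections preserve the appropriate roots and multiplicities.
This subgroup inherits the Ricci curvature if and only if
an identity for the brackets, the Jacobi Star Condition, is satisfied.
Jablonski (\cite{J}) embedded every Einstein solvmanifold isometrically in a symmetric space,
with no requirement on the ambient Ricci curvature.
Ricci soliton subgroups of Iwasawa groups have been classified
in codimension one (\cite{DST}) and for complex hyperbolic spaces (\cite{CS}).

\medskip

Our aim is to determine all homogeneous submanifolds with Tamaru's property,
in every Einstein solvmanifold $M$.
Here a \textit{homogeneous submanifold} is an orbit of positive dimension
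of any connected Lie group of isometries of $M$.
Let $\LS=\LA+\LN$ be the Lie algebra of $M$, and $\lambda$ the Einstein constant.
For a set $\Sigma$ of roots of $\LA$ in $\LN$,
let $\LN_\Sigma$ be the sum of its root spaces,
let $H_\Sigma\in\LA$ be dual to the sum of its roots counted with multiplicities,
and let $\LA_\Sigma$ be the common kernel of the remaining roots.
We call $\Sigma$ admissible if $\LA_\Sigma$ contains $H_\Sigma$
and also a vector on which all roots in $\Sigma$ are positive.
Our main result (Theorem \ref{thm:main}) is that
\textit{a homogeneous submanifold $P$ satisfies $\ric^P\le\lambda\inner{\,}{}$
if and only if it is congruent to a subgroup with Lie algebra}
\[
\LB+\LN_\Sigma,\qquad \Sigma\ \mbox{admissible},\quad H_\Sigma\in\LB\subset\LA_\Sigma ,
\]
\textit{and that $P$ is then minimal and $\ric^P=\lambda\inner{\,}{}$.}
We add three comments on its scope.

\medskip

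First, the criterion involves only the roots and their multiplicities.
It requires neither simple roots nor reflections,
and it shows that the Jacobi Star Condition is automatic
when the ambient space is Riemannian and Einstein.
We do not treat the non-Einstein or indefinite ambient metrics allowed in \cite{KP}.

\medskip

Second, the converse assumes only an inequality.
Thus every homogeneous submanifold has a direction of Ricci curvature at least $\lambda$.
In a symmetric space, the extremal ones are exactly Tamaru's examples and their rank reductions.
For subgroups of the Iwasawa group we obtain the stronger inequality
$\scal^P\ge\lambda\dim P$, with the same cases of equality (Theorem \ref{thm:scal}).

\medskip

Third, homogeneity cannot simply be dropped.
In a symmetric space it can be replaced by minimality together with a cocompact group action
(Theorem \ref{thm:symm}).
But $SL_4(\R)/SO_4$ contains a complete, inhomogeneous, minimal Einstein submanifold
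with the ambient Einstein constant (Section \ref{sec:inhom}).

\medskip

The proof of the converse uses the weighted volume of nilpotent orbits,
which B\"ohm and Lafuente (\cite{BL}) developed from Lauret's stratification,
and their method of integrating a divergence over the orbit space.
The new step is to compare this intrinsic function with a function coming from the ambient space.

\section{Preliminaries}

In this section we fix the notation and collect three tools.
Submanifolds are connected and injectively immersed, and $\Delta=\dv\nabla$.

\medskip

Let $M$ be a homogeneous Einstein manifold of negative scalar curvature.
Unless stated otherwise, we scale the metric so that $\lambda=-1$.
By \cite{BL}, \cite{BL2}, \cite{L} and \cite{H},
we can identify $M$ with a simply-connected Lie group $S$
whose metric Lie algebra $\LS=\LA+\LN$ is of \textit{Iwasawa-type}.
This means that $\LN=[\LS,\LS]$ is nilpotent, $\LA=\LN^\perp$ is abelian,
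all $\ad A$ with $A\in\LA$ are symmetric, and one of them is positive definite on $\LN$.
Let $\LN=\sum_{\alpha\in\Psi}\LN_\alpha$ be the decomposition into root spaces of $\LA$,
and put $m_\alpha:=\dim\LN_\alpha$.
For $\Sigma\subset\Psi$ we set
\[
\LN_\Sigma:=\sum_{\alpha\in\Sigma}\LN_\alpha,\qquad
\LA_\Sigma:=\bigcap_{\alpha\in\Psi\setminus\Sigma}\ker\alpha ,
\]
and define $H_\Sigma\in\LA$ by
$\inner{H_\Sigma}{A}=\sum_{\alpha\in\Sigma}m_\alpha\alpha(A)$.
By Wolter's formulae (\cite{W}), the Einstein condition says that
\begin{equation}\label{eq:einstein}
|A|^2=\sum_{\alpha\in\Psi}m_\alpha\alpha(A)^2\quad(A\in\LA),\qquad
\Ric^{\LN}=-I+\ad H_\Psi|_{\LN}.
\end{equation}

For a metric nilpotent Lie algebra $\LU$ with bracket $\mu$,
and any endomorphism $E$, one has (see \cite{L})
\begin{equation}\label{eq:moment}
\tr(\Ric^{\LU}E)=\tfrac14\inner{E\cdot\mu}{\mu},\qquad
E\cdot\mu:=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot),
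\end{equation}
where $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$ for an orthonormal basis $\{e_i\}$.
Hence every derivation $E$ satisfies
\begin{equation}\label{eq:der}
\tr(\Ric^{\LU}E)=0,\qquad
\tr(\Ric^{\LU}[E,E^*])=\tfrac14|E^*\cdot\mu|^2\ge0 .
\end{equation}
We also use Bochner's formula for a Killing field $X$,
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|X|^2=|\nabla X|^2-\ric(X,X).
\end{equation}

\begin{Prop}[{\cite[Section 2]{L}}]\label{prop:lauret}
Let $\LU\neq0$ be a nilpotent Lie algebra.
There exist a basis $e_1,\dots,e_n$ and positive numbers $w_1,\dots,w_n$ such that,
with $\LU^t:=\mathrm{span}\{e_i\mid w_i\ge t\}$,
\begin{enumerate}
\item $[\LU^s,\LU^t]\subset\LU^{s+t}$,
\item every derivation $E$ preserves all $\LU^t$, and $\sum w_iE_{ii}=\tr E$,
\item $\sum w_i^2=\sum w_i$.
\end{enumerate}
\end{Prop}

In the notation of \cite{L}, the $w_i$ are the entries of $I+\beta/\|\beta\|^2$,
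where $\beta$ labels the stratum of the bracket.
For abelian $\LU$ one takes $w_i=1$.
Put $\tau:=\sum w_i$.
If a derivation $E$ has real eigenvalues $\epsilon_i$,
then (2) gives $\tr E=\sum w_i\epsilon_i$ for a suitable ordering. Therefore
\begin{equation}\label{eq:cs}
\tr E\le(\tau\tr E^2)^{1/2},
\end{equation}
and if equality holds with $\tr E>0$, then all $\epsilon_i$ are positive.

\medskip

The function in the next lemma is a form of the $\beta$-volume of \cite{BL}.
We include a proof of the version that we need.

\begin{Lem}\label{lem:volume}
Let a connected Lie group $R$ act isometrically on a Riemannian manifold $P$,
and let $U\ne\{e\}$ be a connected nilpotent normal subgroup which acts freely.
Then there is a smooth function $\phi$ on $P$ such that
\begin{enumerate}
\item $\phi(rx)=\phi(x)-\log\det(\Ad r|_{\LU})$ for $r\in R$,
\item $\Delta\phi(x)\ge-\sum w_i\ric^P(V_i,V_i)$
for some orthonormal basis $\{V_i\}$ of $T_x(Ux)$.
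\end{enumerate}
\end{Lem}

\begin{proof}
We regard the elements of $\LU$ as Killing fields.
For an ideal $\LI$ of $\LU$ with basis $V_1,\dots,V_k$,
let $g_{ij}:=\inner{V_i}{V_j}$ and $\phi_{\LI}:=\frac12\log\det(g_{ij})$.
A change of basis changes $\phi_{\LI}$ by a constant,
and $\phi_{\LI}$ is constant on $U$-orbits since $\Ad U$ is unipotent.

Fix $x\in P$. Take a basis $V_1,\dots,V_n$ of $\LU$ which is orthonormal at $x$
and begins with a basis of $\LI$, and complete it to an orthonormal basis $\{v_a\}$ of $T_xP$.
Put $\omega^i_{ab}:=\inner{\nabla_{v_a}V_i}{v_b}=-\omega^i_{ba}$.
By (\ref{eq:bochner}), at $x$ we have
\[
\Delta\phi_{\LI}+\sum_{i\le k}\ric^P(V_i,V_i)
=\sum_{i\le k}\sum_{a,b}(\omega^i_{ab})^2
-\frac12\sum_{i,j\le k}\sum_a(\omega^i_{aj}+\omega^j_{ai})^2 .
\]
For $i,j\le k<a$ we have $\omega^i_{aj}=\omega^j_{ai}$, because $[V_i,V_j]\in\LI$.
Thus the terms with exactly one lower index greater than $k$ cancel,
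and the right side equals
\[
\kappa+\sum_{i\le k}\sum_{a,b>k}(\omega^i_{ab})^2,
\]
where $\kappa$ depends only on the $\omega^i_{jl}$ with $i,j,l\le k$.
The same computation applies to the orbit $Ux$.
There $\phi_{\LI}$ is constant, and the lower indices run only up to $n$.
Subtracting the two identities, we get
\begin{equation}\label{eq:ideal}
\Delta\phi_{\LI}\ge\sum_{i\le k}(\ric^{Ux}-\ric^P)(V_i,V_i).
\end{equation}

Let $t_1<\dots<t_m$ be the distinct values of the $w_i$, let $t_0=0$, and define
$\phi:=\sum_j(t_j-t_{j-1})\phi_{\LU^{t_j}}$.
Then (1) follows from Proposition \ref{prop:lauret}\,(2).
Choose $\{V_i\}$ orthonormal at $x$ and adapted to the filtration $\{\LU^t\}$.
The orbit $Ux$ is the group $U$ with a left-invariant metric,
with structure constants $c_{ij}^l$ in this basis.
By (\ref{eq:moment}) and Proposition \ref{prop:lauret}\,(1),
\[
\sum w_i\ric^{Ux}(V_i,V_i)=\tfrac14\sum(w_l-w_i-w_j)(c_{ij}^l)^2\ge0 .
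\]
Together with (\ref{eq:ideal}), this proves (2).
\end{proof}

The last tool is an equivariant divergence theorem (compare \cite{BL}).

\begin{Lem}\label{lem:div}
Let a connected Lie group $R$ act properly, isometrically and cocompactly on $P$.
Let $Y$ be an invariant vector field,
and $\rho$ a positive function with $\rho(rx)=\det(\Ad r)\rho(x)$.
If $\dv(\rho Y)\ge0$, then $\dv(\rho Y)=0$.
\end{Lem}

\begin{proof}
Let $dr$ be a left Haar measure.
Choose a smooth, compactly supported $c\ge0$ with $\int_Rc(r^{-1}x)\,dr=1$ for all $x$.
Equivalently, $\int_R\det(\Ad r)\,c(rx)\,dr=1$.
Inserting the first identity and substituting $x=ry$, we find
\[
\int_Pc\dv(\rho Y)=-\int_P\rho\,Yc
=-\int_Pc(y)\rho(y)\,Y\Big(\int_R\det(\Ad r)\,c(ry)\,dr\Big)dy=0 .
\]
The function $\dv(\rho Y)/\rho$ is invariant and $\{c>0\}$ meets every orbit,
so the lemma follows.
\end{proof}

\section{Solvable groups of isometries}

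In this section we put the solvable groups of isometries of $M=S$ into a normal form.
Let $G$ be the identity component of the isometry group,
and $K$ the isotropy subgroup at $e$, so that $G=KS$.
The following fact is known, and we prove it for completeness.

\begin{Lem}\label{lem:triangular}
The adjoint representation of $G$ is faithful, and $S$ is triangular over $\R$ in it.
\end{Lem}

\begin{proof}
A central element of $G$ commutes with left translations,
so it is the right translation by some $s\in S$.
Since it is an isometry, $\Ad s|_{\LS}$ is orthogonal.
Its eigenvalues are positive, so it is the identity, and hence $s=e$.

By Lie's theorem, it remains to show that $\ad A$ has real eigenvalues on $\LG$ for $A\in\LA$.
We regard $\LG$ as the algebra of Killing fields.
The Koszul formula gives $(\nabla A)_e=0$.
Killing fields satisfy $\nabla[X,Y]=\Rm(X,Y)+[\nabla Y,\nabla X]$.
Hence, at $e$,
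\[
[A,X]=\nabla_AX,\qquad \nabla[A,X]=\Rm(A,X),\qquad [A,[A,X]]=\Rm(A,X)A .
\]
Taking $X\in\LS$, we see that $\Rm(A,\cdot)A$ has non-negative eigenvalues on $T_eM$.
Suppose that $[A,X]=zX$ with $X\in\LG\otimes\mathbb C$ and $z\notin\R$.
Since $z^2\notin[0,\infty)$, the third identity gives $X_e=0$.
The second then gives $(\nabla X)_e=0$. Thus $X=0$.
\end{proof}

Let $\pi:S\to\LA$ be the homomorphism defined by $\pi(\exp(A)n)=A$ for $n\in N$.
It is a Riemannian submersion, and the left-invariant fields in $\LA$ are horizontal.

\begin{Prop}\label{prop:normal}
Let $R$ be a connected solvable Lie subgroup of $G$, and $U:=[R,R]$.
After a conjugation in $G$, we have $U\subset N$,
and there exist a homomorphism $\chi:R\to\LA$ and a smooth map $\Pi:M\to\LA$
with the following properties. We write $\chi$ also for its differential.
\begin{enumerate}
\item $\Pi(rx)=\Pi(x)+\chi(r)$ for $r\in R$.
\item $|d\Pi(v)|\le|v|$ for every tangent vector $v$.
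If equality holds, then $v$ is a value of the left-invariant field $d\Pi(v)\in\LA$.
\item For each $X\in\LR$ there is $X'\in\chi(X)+\LN$ which normalizes $\LU$,
such that the eigenvalues of $\ad X'|_{\LU}$ are the real parts of those of $\ad X|_{\LU}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We view $G$ in $GL(\LG)$, and denote by a bar the identity component of the real Zariski closure.
See \cite{OV} for the standard facts on algebraic groups used here.
The group $\bar S$ is triangular, it normalizes $G$, and $K\cap\bar S=\{e\}$.
The Lie algebra of the group $G\bar S=K\bar S$ is spanned by two algebraic subalgebras,
so it is algebraic. Therefore $\bar G=K\bar S$ and $G\cap\bar S=S$.
It follows that $K$ is a maximal compact subgroup,
and $\bar S$ a maximal connected triangular subgroup, of $\bar G$.
Each of these two kinds of subgroups is unique up to conjugation
(see \cite{Mos}, \cite{OV}).

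Write $\bar R=C\ltimes T_1$, with $C$ a compact torus and $T_1$ connected and triangular.
After conjugating by an element of $K$, we have $T_1\subset\bar S$.
Since $C$ is conjugate into $K$ and $G$ is normal in $\bar G$, we have $C\subset G$.
Hence $R\subset C\ltimes T$, where $T:=T_1\cap G\subset S$.
The group $U=[\bar R,\bar R]$ is unipotent, so $U\subset T\cap N$.
In particular, $\pi(ctc^{-1})=\pi(t)$ for $c\in C$ and $t\in T$. Define
\[
\chi(ct):=\pi(t),\qquad \Pi(x):=\int_C\pi(cx)\,dc ,
\]
where $dc$ has total mass one. Then $\chi$ is a homomorphism and (1) holds.

We have $|d\pi(dc(v))|\le|v|$ for each $c\in C$, which gives the inequality in (2).
Equality forces $d\pi(dc(v))=d\Pi(v)$ for all $c$, and we take $c=e$.
For (3), let $X'$ be the component of $X$ in the Lie algebra of $T$,
and apply Lie's theorem to the action of $\bar R$ on $\LU$.
\end{proof}

\section{Construction of the attached solvmanifolds}

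In this section we define the submanifolds which occur in the classification,
and show that they inherit the Ricci curvature of $M$.

\begin{Def}
A nonempty subset $\Sigma\subset\Psi$ is \textit{admissible} if
\begin{enumerate}
\item[(A1)] some $Z\in\LA_\Sigma$ satisfies $\alpha(Z)>0$ for all $\alpha\in\Sigma$, and
\item[(A2)] $H_\Sigma\in\LA_\Sigma$.
\end{enumerate}
For a subspace $\LB$ with $H_\Sigma\in\LB\subset\LA_\Sigma$,
the connected subgroup $S_{\Sigma,\LB}$ with Lie algebra $\LB+\LN_\Sigma$,
with the induced metric, is called an \textit{attached solvmanifold}.
\end{Def}

Fix an admissible $\Sigma$, and put $\LN_0:=\LN_{\Psi\setminus\Sigma}$.
By (A1), $\LN_\Sigma$ is an ideal and $\LS_0:=\LA+\LN_0$ is a subalgebra.
Thus $S=N_\Sigma\rtimes S_0$.
The subspace $\LA_\Sigma$ is central in $\LS_0$ and orthogonal to $[\LS_0,\LS_0]$,
so it consists of parallel fields on $S_0$.

The proof of the next lemma is a trace argument of the kind used in \cite{H} and \cite{L2}.
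Its first identity also appears in \cite{KP}.

\begin{Lem}\label{lem:soliton}
$\Ric^{\LN_\Sigma}=-I+\ad H_\Sigma|_{\LN_\Sigma}$.
\end{Lem}

\begin{proof}
All operators and traces are taken on $\LN_\Sigma$.
Let $\{Y_k\}$ be an orthonormal basis of $\LN_0$, and put
\[
E_k:=\ad Y_k,\quad J:=\tfrac12\sum[E_k,E_k^*],\quad
D:=\ad H_\Sigma,\quad D_0:=\ad(H_\Psi-H_\Sigma).
\]
Apply (\ref{eq:moment}) to the symmetric endomorphisms of $\LN$ which vanish on $\LN_0$.
This gives $\Ric^{\LN}|_{\LN_\Sigma}=\Ric^{\LN_\Sigma}+J$. By (\ref{eq:einstein}),
\[
\Theta:=\Ric^{\LN_\Sigma}+I-D=D_0-J .
\]
By (A2) and (\ref{eq:einstein}), we have
$\tr D_0=\inner{H_\Sigma}{H_\Psi-H_\Sigma}=\tr(DD_0)$.
Hence (\ref{eq:der}) gives $\tr(\Theta D_0)=0$.
By (A2) again, $D$ commutes with every $E_k$, so $\tr(DJ)=0$.
Since also $\tr J=0$, we obtain from (\ref{eq:der}) that
\[
\tr\Theta^2=-\tr(\Theta J)=-\tr(\Ric^{\LN_\Sigma}J)\le0 .
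\]
As $\Theta$ is symmetric, it vanishes.
\end{proof}

We shall need the curvature of more general $N_\Sigma$-invariant submanifolds.
In the coordinates $(n,q)\mapsto nq$ on $N_\Sigma\times S_0$,
the metric of $M$ is the orthogonal sum of the metric of $S_0$
and the left-invariant metrics
\[
\gamma_q:=\inner{\Ad q^{-1}\,\cdot}{\Ad q^{-1}\,\cdot}
\]
on $N_\Sigma$.
Let $L:=\frac12\gamma^{-1}d\gamma$, a one-form on $S_0$ with values in $\mathrm{End}(\LN_\Sigma)$.
Up to sign, $L_Y$ is the shape operator of the $N_\Sigma$-orbits in the direction $Y$.
The definition of $\gamma$ gives
\begin{equation}\label{eq:L}
\tr L_Y=-\inner{H_\Sigma}{Y},\qquad
L_A=-\ad A|_{\LN_\Sigma}\quad(A\in\LA_\Sigma).
\end{equation}
For a submanifold $Q\subset S_0$ with orthonormal frame $\{Y_i\}$, we put
$\dv_QL:=\sum(\nabla^Q_{Y_i}L)_{Y_i}$.

\begin{Prop}\label{prop:extension}
Let $Q\subset S_0$ be a submanifold to which the field $H_\Sigma$ is everywhere tangent,
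and let $P:=N_\Sigma Q$. For $Y\in T_qQ$ and $V\in\LN_\Sigma$ we have
\begin{enumerate}
\item $\ric^P(V,V)=-\gamma_q(V,V)-\gamma_q((\dv_QL)V,V)$,
\item $\ric^P(Y,Y)=\ric^Q(Y,Y)-\tr L_Y^2$,
\item $\ric^P(Y,V)=0$.
\end{enumerate}
Moreover, $P$ is minimal in $M$ if and only if $Q$ is minimal in $S_0$.
\end{Prop}

\begin{proof}
The leaves $nQ$ are totally geodesic in $P$.
The Riccati equation along them reads
$\Rm^P(V,Y)Y=-((\nabla^Q_YL)_Y+L_Y^2)V$.
By (\ref{eq:L}), the one-form $\tr L$ is parallel on $Q$, and (2) follows.
The Riccati equation and the Gauss equation of the orbits show that
the Ricci operator in the orbit directions is
\[
\Ric^{\gamma_q}-\dv_QL-\sum(\tr L_{Y_i})L_{Y_i}.
\]
The last sum equals $\ad H_\Sigma$ by (\ref{eq:L}).
Since $\Ad q$ is an automorphism of $\LN_\Sigma$ which commutes with $\ad H_\Sigma$,
Lemma \ref{lem:soliton} gives $\Ric^{\gamma_q}=-I+\ad H_\Sigma$. This proves (1).

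By the Codazzi equation of the orbits, $\ric^P(Y,V)$ depends only on $\gamma_q$, $L_Y$ and $V$.
It is therefore the same for $Q$ as for $S_0$, in which case $P=M$ and it vanishes.
Finally, let $\nu$ be normal to $Q$ in $S_0$.
The shape operator of $P$ in the direction $\nu$ is the direct sum of that of $Q$ and $\pm L_\nu$,
and $\tr L_\nu=0$ by (\ref{eq:L}).
\end{proof}

\begin{Thm}\label{thm:attached}
Every attached solvmanifold is minimal in $M$,
and is Einstein with the same Einstein constant as $M$.
\end{Thm}

\begin{proof}
Take $Q=\exp\LB$, which is flat and totally geodesic in $S_0$.
By (\ref{eq:L}) and (\ref{eq:einstein}), we have $\dv_QL=0$,
and $\tr L_A^2=|A|^2$ for $A\in\LB$.
Now apply Proposition \ref{prop:extension}.
\end{proof}

The attached subalgebras of \cite{KP} satisfy (A1) by their definition,
and (A2) by the reflection argument given there.
So they all satisfy the Jacobi Star Condition when the ambient space is Riemannian and Einstein.
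Indeed, that condition is the identity $J=D_0$ obtained above.

Admissibility is strictly weaker than the hypotheses of \cite{KP}.
For example, let $M$ be Tamaru's solvmanifold for the parabolic subalgebra of
$\mathfrak{sl}_4(\R)$ with blocks of sizes $1,2,1$.
Its roots $\alpha,\beta,\alpha+\beta$ have multiplicities $2,2,1$.
For $\Sigma=\{\beta,\alpha+\beta\}$, (\ref{eq:einstein}) gives
$\alpha(H_\Sigma)=0$ and $\beta(H_\Sigma)=1$.
Thus $\Sigma$ is admissible,
although the reflection in $\alpha$ does not preserve $\Sigma$ with its multiplicities.

\section{Proof of the main theorem}

In this section we prove the converse of Theorem \ref{thm:attached}.
In the two lemmas, $P$ is a noncompact submanifold of $M$ such that
\begin{enumerate}
\item[(i)] a connected Lie subgroup $G'\subset G$ preserves $P$,
and acts on it properly and cocompactly,
\item[(ii)] $\ric^P(v,v)\le-|v|^2$ for all $v\in TP$.
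\end{enumerate}

Since $G'$ is linear, its semisimple quotient has finite center.
The Levi and Iwasawa decompositions thus provide a closed connected solvable subgroup
$R\subset G'$ with $G'/R$ compact.
It acts properly and cocompactly on $P$.
Moving $P$ by an isometry, we may assume that $R$ is as in Proposition \ref{prop:normal}.
Put $U:=[R,R]$ and $\LB:=\chi(\LR)$.

Note that $\LU\ne0$.
Otherwise $|X|^2$ would be $R$-invariant for each $X\in\LR$, and would attain a maximum on $P$.
Then (\ref{eq:bochner}) and (ii) would give $X=0$ on $P$, and $P$ would be compact.

\begin{Lem}\label{lem:vertical}
There is an admissible $\Sigma$ with $\LU=\LN_\Sigma$ and $H_\Sigma\in\LB$.
The left-invariant field $H_\Sigma$ is tangent to $P$,
and $\ric^P(V,V)=-|V|^2$ for all $V$ tangent to the $U$-orbits in $P$.
\end{Lem}

\begin{proof}
For $X\in\LR$, Proposition \ref{prop:normal}\,(3) gives
\[
\tr(\ad X|_{\LR})=\tr(\ad X|_{\LU})=\tr(\ad X'|_{\LU}),
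\]
and this vanishes if $\chi(X)=0$.
So there is a unique $H'\in\LB$ such that
$\inner{H'}{\chi(X)}=\tr(\ad X|_{\LR})$ for all $X\in\LR$.
Choose $X_0\in\LR$ with $\chi(X_0)=H'$, and put $E:=\ad X_0'|_{\LU}$.
The eigenvalues of $\ad X_0'$ on $\LN$ are the numbers $\alpha(H')$, with multiplicities $m_\alpha$.
Let $\tau$ be the number associated with $\LU$ by Proposition \ref{prop:lauret}.
By (\ref{eq:cs}) and (\ref{eq:einstein}),
\begin{equation}\label{eq:chain}
|H'|^2=\tr E\le(\tau\tr E^2)^{1/2}\le\tau^{1/2}|H'| .
\end{equation}
In particular, $|H'|^2\le\tau$.

We now compare two functions on $P$.
The first is the function $\phi$ of Lemma \ref{lem:volume},
which exists because $U\subset N$ acts freely.
By (ii), it satisfies $\Delta\phi\ge\tau$.
The second is $f:=-\inner{H'}{\Pi}|_P$, which satisfies $|\nabla f|^2\le|H'|^2\le\tau$.
Under $r\in R$, both functions change by the constant $-\log\det(\Ad r|_{\LR})$.
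Hence $\rho:=e^{\phi-2f}$ and $Y:=\nabla\phi$ are as in Lemma \ref{lem:div}.
We compute
\[
\dv(\rho\nabla\phi)
=\rho\left((\Delta\phi-\tau)+(\tau-|\nabla f|^2)+|\nabla\phi-\nabla f|^2\right).
\]
The three terms are non-negative, so Lemma \ref{lem:div} shows that they all vanish.

From $\Delta\phi=\tau$, Lemma \ref{lem:volume}\,(2) and $w_i>0$,
we get $\ric^P(V_i,V_i)=-1$ for all $i$.
In view of (ii), the $V_i$ are eigenvectors of $\Ric^P$, and the last assertion follows.
From $|\nabla f|^2=\tau$ we get $|H'|^2=\tau$.
The vector $v:=-\nabla f$ then satisfies $|v|=|H'|$ and $\inner{H'}{d\Pi(v)}=|H'|^2$.
By Proposition \ref{prop:normal}\,(2), $v$ is the left-invariant field $H'$.
So this field is tangent to $P$.

Furthermore, equality holds throughout (\ref{eq:chain}).
This means that $\ad X_0'$ has positive eigenvalues on $\LU$ and is nilpotent on $\LN/\LU$.
Hence $\alpha(H')\ge0$ for all roots.
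Put $\Sigma:=\{\alpha\in\Psi\mid\alpha(H')>0\}$.
Then $\LN_\Sigma$ is an ideal of $\LS$,
and $\ad X_0'$ has positive eigenvalues on it and is nilpotent on $\LN/\LN_\Sigma$.
These properties determine an invariant subspace uniquely, so $\LU=\LN_\Sigma$.

It follows that $H'$ is the orthogonal projection of $H_\Sigma$ to $\LB$.
On the other hand, (\ref{eq:cs}) applied to $\ad H_\Sigma|_{\LU}$ gives
$|H_\Sigma|^2\le\tau^{1/2}|H_\Sigma|$, that is, $|H_\Sigma|\le|H'|$.
Therefore $H_\Sigma=H'$, and $\Sigma$ is admissible with $Z=H'$.
\end{proof}

\begin{Lem}\label{lem:split}
We have $\LB\subset\LA_\Sigma$.
After a left translation, $P=N_\Sigma Q_0\exp\LB$
for a compact submanifold $Q_0\subset S_0$ through $e$,
and $P$ is the Riemannian product of $Q_0$ and $S_{\Sigma,\LB}$.
\end{Lem}

\begin{proof}
Since $P$ is $N_\Sigma$-invariant, we have $P=N_\Sigma Q$ with $Q:=P\cap S_0$.
Lemma \ref{lem:vertical} and Proposition \ref{prop:extension}\,(1) give $\dv_QL=0$.
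Therefore, for fixed $V\in\LN_\Sigma$ and $E\in\mathrm{End}(\LN_\Sigma)$,
\begin{equation}\label{eq:subharmonic}
\Delta_Q|V|^2=4\sum|L_{Y_i}V|^2,\qquad
\Delta_Q\tr(EE^*)=4\sum|[L_{Y_i},E]|^2 .
\end{equation}
Here norms and adjoints are taken with respect to $\gamma$,
and we used $Y(E^*)=2[E^*,L_Y]$.

The group $R$ normalizes $N_\Sigma$,
so it permutes the leaves $nS_0$ orthogonal to the $N_\Sigma$-orbits.
The subgroup $N_\Sigma$ permutes them simply transitively.
Hence $R=N_\Sigma\rtimes R_0$, where $R_0$ is the stabilizer of the leaf $S_0$.
The group $R_0\cong R/U$ is connected and abelian, it acts cocompactly on $Q$,
and $\chi(\LR_0)=\LB$.

Let $X\in\LR_0$, regarded as a Killing field on $Q$, and put $E:=\ad X|_{\LN_\Sigma}$.
For $r\in R_0$ we have $\gamma_{rq}(\Ad r\,\cdot,\Ad r\,\cdot)=\gamma_q$.
So $L_X=-\frac12(E+E^*)$, and $\tr(EE^*)$ is $R_0$-invariant.
By (\ref{eq:subharmonic}) and the maximum principle, $\tr(EE^*)$ is constant,
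and $E$ commutes with $L_Y$ for all $Y\in TQ$.
Taking $Y=X$, we see that $E$ is normal.
Proposition \ref{prop:normal} and (\ref{eq:einstein}) now give
\begin{equation}\label{eq:chain2}
\tr L_X^2=\sum_{\alpha\in\Sigma}m_\alpha\alpha(\chi(X))^2\le|\chi(X)|^2\le|X|^2 ,
\end{equation}
where the last step uses $d\Pi(X)=\chi(X)$.
By (\ref{eq:bochner}), Proposition \ref{prop:extension}\,(2) and (ii),
\[
\tfrac12\Delta_Q|X|^2\ge-\ric^Q(X,X)\ge|X|^2-\tr L_X^2\ge0 .
\]
The function $|X|^2$ is $R_0$-invariant, hence constant.
So equality holds throughout (\ref{eq:chain2}).
The first equality says that $\chi(X)\in\LA_\Sigma$.
The second says, by Proposition \ref{prop:normal}\,(2),
that $X$ agrees along $Q$ with the left-invariant field $\chi(X)$.

Thus $\LB\subset\LA_\Sigma$, and the $R_0$-orbits in $Q$ are the sets $q\exp\LB$.
Now $S_0$ is the Riemannian product of $\exp\LB$
and the subgroup $S_1$ with Lie algebra $\LS_0\ominus\LB$.
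Hence $Q=Q_0\times\exp\LB$, where $Q_0\subset S_1$ is compact and connected.
By (\ref{eq:L}), the $\LB$-directions do not contribute to $\dv_QL$, so $\dv_{Q_0}L=0$.
The first formula in (\ref{eq:subharmonic}) therefore holds on $Q_0$,
and shows that $\gamma$ is constant on $Q_0$.
After a left translation by an element of $S_1$, we have $e\in Q_0$.
Then $\gamma_{q\exp A}=\gamma_{\exp A}$ for $q\in Q_0$ and $A\in\LB$,
which gives the asserted splitting.
\end{proof}

\begin{Thm}\label{thm:main}
Let $M$ be a homogeneous Einstein manifold with Einstein constant $\lambda<0$,
and $P$ a homogeneous submanifold of $M$. Then the following are equivalent:
\begin{enumerate}
\item $\ric^P(v,v)\le\lambda|v|^2$ for all $v\in TP$,
\item $\ric^P$ is the restriction of $\ric^M$,
\item $P$ is congruent to an attached solvmanifold $S_{\Sigma,\LB}$.
\end{enumerate}
If they hold, then $P$ is minimal.
In particular, the largest Ricci eigenvalue of any homogeneous submanifold of $M$
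is at least $\lambda$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:attached}, (3) implies (2) and minimality. Clearly (2) implies (1).

Assume (1), with $\lambda=-1$, and write $P=G'x$.
The closure $K'$ of the isotropy subgroup $G'_x$ in $G$ is compact,
fixes $x$, and normalizes $G'$.
So the Lie subgroup $G'K'$ has the same orbit $P$, with isotropy $K'$.
Its identity component acts properly and transitively on $P$, and (i) holds.

By (\ref{eq:bochner}), a compact manifold of negative Ricci curvature has no nonzero Killing field.
Hence $P$ is noncompact, and Lemma \ref{lem:split} gives $P=Q_0\times S_{\Sigma,\LB}$.
The factor $Q_0$ is totally geodesic in $P$,
so the tangential part along $Q_0$ of any Killing field of $P$ is a Killing field of $Q_0$.
It vanishes, because $Q_0$ is compact with negative Ricci curvature.
Since the Killing fields of $P$ span $T_eP$, we conclude that $Q_0$ is a point.
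This proves (3).
\end{proof}

\section{Symmetric spaces and scalar curvature}

In this section $M$ is a symmetric space of noncompact type with an Einstein metric,
and $S$ is its Iwasawa group. We sharpen the main theorem in two ways.

Now $\Psi$ is the set of positive restricted roots. Let $\Lambda$ be the set of simple roots.
Condition (A1) says that $\Sigma$ consists of the positive roots
outside the span of a proper subset $\Lambda'\subset\Lambda$.
Condition (A2) then holds by \cite[Proposition 4.3]{T}.
Therefore $\LA_\Sigma+\LN_\Sigma$ is the solvable part $\LA_{\Lambda'}+\LN_{\Lambda'}$
of the parabolic subalgebra $\LQ_{\Lambda'}$.
So the attached solvmanifolds are those of \cite{T}
and their rank reductions in the sense of \cite{H}.

\begin{Thm}\label{thm:symm}
Let $P\subset M$ be a submanifold of positive dimension with $\ric^P\le\lambda\inner{\,}{}$.
Assume that $P$ is homogeneous, or that $P$ is minimal and satisfies {\rm(i)}.
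Then $P$ is congruent to a subgroup with Lie algebra $\LB+\LN_{\Lambda'}$,
where $\Lambda'\subsetneq\Lambda$ and $H_\Sigma\in\LB\subset\LA_{\Lambda'}$.
\end{Thm}

\begin{proof}
The homogeneous case is Theorem \ref{thm:main}.
A Hadamard manifold contains no compact minimal submanifold of positive dimension.
So in the second case $P$ is noncompact, and Lemma \ref{lem:split} applies.
By Proposition \ref{prop:extension}, $Q_0$ is minimal in $S_1$,
which is totally geodesic in $M$. Hence $Q_0$ is a point.
\end{proof}

\begin{Thm}\label{thm:scal}
Every nontrivial connected Lie subgroup $P$ of $S$ satisfies
\[
\scal^P\ge\lambda\dim P .
\]
Equality holds if and only if $P$ is an attached solvmanifold.
\end{Thm}

\begin{proof}
Let $\LG=\LK+\LP$ be the Cartan decomposition, with involution $\sigma$ and Killing form $B$.
Denote by $\|\cdot\|$ the norm of $B_\sigma:=-B(\cdot,\sigma\cdot)$.
We scale as in \cite{T}, so that $\lambda=-1/4$ and $|X|^2=2\|X_{\LP}\|^2$ on $\LS$.
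Thus $|A+X|^2=2\|A\|^2+\|X\|^2$ for $A\in\LA$ and $X\in\LN$.

Let $\LH$ be the Lie algebra of $P$, and put $\LU:=\LH\cap\LN$ and $\LC:=\LH\ominus\LU$.
Let $\LM$ be the $B_\sigma$-orthogonal complement of $\LU+\sigma\LU$ in $\LG$.
It is $\sigma$-invariant and contains $\LC$.
Take $B_\sigma$-orthonormal bases $\{E_i\}$ of $\LU$ and $\{F_p\}$ of $\LM$.
With the alternating form $\Omega(X,Y,Z):=B([X,Y],Z)$, define
\[
m:=\sum\|[E_i,E_j]\|^2,\quad
t:=\sum\Omega(E_i,\sigma E_j,F_p)^2,\quad
u:=\sum\Omega(E_i,F_p,F_q)^2,
\]
and $\xi:=\sum[\sigma E_i,E_i]\in\LP$.

The number $\|E_i\|^2=1$ is the squared Hilbert--Schmidt norm of $\ad E_i$ on $\LG$.
We expand it in the basis $\{E_j,\sigma E_j,F_p\}$
and use $\Omega(\LU,\LU,\LU+\LM)=0$.
Summing over $i$ gives $\dim\LU=3m+2t+u$.
The Jacobi identity gives
\[
\|\xi\|^2=\sum\|[\sigma E_i,E_j]\|^2-\sum\|[E_i,E_j]\|^2=(2m+t)-m .
\]
Consequently,
\begin{equation}\label{eq:dim}
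\dim\LU=m+u+2\|\xi\|^2 .
\end{equation}

Choose an orthonormal basis $\{Z_a\}$ of $\LC$ which is also $B_\sigma$-orthogonal,
and let $T_a$ be the symmetric part of $\ad Z_a|_{\LU}$.
Since $[\LH,\LH]\subset\LU$, the formula \cite[7.39]{Besse} becomes
\[
-\scal^P=\tfrac14m+\tfrac14\sum\|[Z_a,Z_b]\|^2+\sum(\tr T_a)^2+\sum\tr T_a^2 .
\]
We estimate the three sums.
\begin{enumerate}
\item As $\LC\cap\LN=0$, we have $\|Z_a\|<1$.
Hence $\sum\|[Z_a,Z_b]\|^2\le u$, with equality only if $u=0$.
\item We have $\tr T_a=B_\sigma((Z_a)_{\LP},\xi)$,
and the vectors $\sqrt2\,(Z_a)_{\LP}$ are $B_\sigma$-orthonormal.
Hence $\sum(\tr T_a)^2\le\frac12\|\xi\|^2$, with equality only if $\xi\in\LC_{\LP}$.
\item The operator $\ad(Z_a)_{\LP}$ on $\LG$ has squared norm $1/2$.
Its compression to $\LU$ is $T_a$, and its compression to $\sigma\LU$ has the same norm.
Hence $\tr T_a^2\le1/4$, with equality only if $(Z_a)_{\LP}$ centralizes $\LM$.
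\end{enumerate}
By (\ref{eq:dim}), it follows that $-\scal^P\le\frac14(\dim\LU+\dim\LC)$, as claimed.

Suppose that equality holds.
The space $\LQ:=\LM+\LU$ is the $B$-orthogonal complement of $\LU$.
Since $u=0$, we have $\Omega(\LU,\LQ,\LQ)=0$, so $\LQ$ is a subalgebra.
It contains the $B$-orthogonal complement of $\LN$, which is the minimal parabolic subalgebra.
Therefore $\LQ=\LQ_{\Lambda'}$ for some $\Lambda'\subset\Lambda$,
with $\LU=\LN_{\Lambda'}$ and with Levi factor $\LM$.
Equality in (3) gives $\LC\subset\LA_{\Lambda'}$, and so $\Lambda'\ne\Lambda$.
Equality in (2) gives $H_\Sigma=\xi/2\in\LC$.
Thus $P$ is attached. The converse is Theorem \ref{thm:attached}.
\end{proof}

Theorem \ref{thm:scal} does not extend to all homogeneous submanifolds.
By \cite{Moore}, a left-invariant metric of negative scalar curvature on $SU_2$
has an equivariant isometric embedding in some $\R^n$.
Shrinking it and viewing $\R^n$ as a horosphere of $\R H^{n+1}$,
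we obtain orbits of arbitrarily negative scalar curvature.
We do not know whether Theorem \ref{thm:scal} holds for the subgroups of every Einstein solvmanifold.

\section{Inhomogeneous examples}\label{sec:inhom}

In this section we show that some hypothesis such as (i) is needed in Theorem \ref{thm:symm}.
Let $M$ be symmetric with $\lambda=-1$, and fix $\Lambda'\subsetneq\Lambda$.
Then $S_0$ is the Riemannian product of $A_{\Lambda'}=\exp\LA_{\Lambda'}$
and a symmetric space $M_{\Lambda'}$, called the boundary component.
For a submanifold $Q_1\subset M_{\Lambda'}$, the submanifold $N_{\Lambda'}A_{\Lambda'}Q_1$
is its \textit{canonical extension}.
Dom\'inguez-V\'azquez (\cite{DV}) proved that this operation preserves minimality.
The next result adds the Ricci curvature.
When $Q_1$ is a point, it is Tamaru's theorem.

\begin{Prop}\label{prop:inhom}
Let $Q_1$ be a minimal submanifold of $M_{\Lambda'}$
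whose Ricci curvature is the restriction of that of $M_{\Lambda'}$.
Then $P:=N_{\Lambda'}A_{\Lambda'}Q_1$ is a minimal Einstein submanifold of $M$
with Einstein constant $-1$.
\end{Prop}

\begin{proof}
The submanifold $S_0$ is the orbit through $e$ of the connected Levi subgroup,
whose isotropy acts orthogonally on $\LN_{\Lambda'}$.
So the formula defining $\gamma$ is valid for all elements $l$ of this subgroup.
The geodesics of $S_0$ are the curves $l\exp(sY)\cdot e$, with $Y\in\LP$ in the Levi factor.
Along such a curve, the value of $L$ on the velocity is the constant $-\ad(\Ad(l)Y)$.
Thus $(\nabla^{S_0}_YL)_Y=0$ for all $Y\in TS_0$.

Let $Q:=A_{\Lambda'}Q_1$.
It follows that $\dv_QL=L_\eta$,
where $\eta$ is the trace of the second fundamental form of $Q$ in $S_0$.
By assumption, $\eta=0$ and $\ric^Q=\ric^{S_0}|_{TQ}$.
The claim follows by applying Proposition \ref{prop:extension} to both $Q$ and $S_0$.
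\end{proof}

Now let $M=SL_4(\R)/SO_4$ and $\Lambda'=\{\alpha_1,\alpha_3\}$.
Then $M_{\Lambda'}$ is the product of two upper half-planes of the same curvature $-k$.
We take for $Q_1$ the image of Mok's square root embedding (\cite{Mok}),
\[
Q_1:=\{(w,iw)\mid w=x+iy,\ x>0,\ y>0\}.
\]
It is a complex curve, hence minimal. With $z=w^2$, its induced metric is
\[
\frac1k\Big(\frac1{y^2}+\frac1{x^2}\Big)|dw|^2=\frac{|dz|^2}{k(\mathrm{Im}\,z)^2},
\]
which also has curvature $-k$.
By Proposition \ref{prop:inhom}, the canonical extension $P$
is a closed, seven-dimensional, minimal Einstein submanifold of $M$ with Einstein constant $-1$.

To see that $P$ is not homogeneous, let $\theta:=\arg w$.
The tangent plane of $Q_1$ has ambient curvature $-k(\cos^4\theta+\sin^4\theta)$.
By the Gauss equation, the second fundamental form of $Q_1$ has squared norm $k\sin^22\theta$.
Proposition \ref{prop:extension}\,(2), applied to $S_0$, gives $\tr L_\nu^2=1-k$
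for each unit vector $\nu$ tangent to $M_{\Lambda'}$.
So the second fundamental form of $P$ has squared norm $k\sin^22\theta+2(1-k)$,
which is not constant.
The group generated by $A_{\Lambda'}N_{\Lambda'}$ and the dilations of $w$
acts on $P$ with cohomogeneity one, and its orbit space is an open interval.
Thus the compactness of the orbit space in Theorem \ref{thm:symm} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{Besse}
A.\ Besse,
\textit{Einstein manifolds}. Springer-Verlag, Berlin, 1987.

\bibitem{BL2}
C.\ B\"ohm, R.\ A.\ Lafuente,
Homogeneous Einstein metrics on Euclidean spaces are Einstein solvmanifolds.
\textit{Geom. Topol.} {\bf 26} (2022), 899--936.

\bibitem{BL}
C.\ B\"ohm, R.\ A.\ Lafuente,
Non-compact Einstein manifolds with symmetry.
\textit{J. Amer. Math. Soc.} {\bf 36} (2023), 591--651.

\bibitem{CS}
\'A.\ Cidre-D\'iaz, V.\ Sanmart\'in-L\'opez,
Ricci solitons as submanifolds of complex hyperbolic spaces.
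\textit{arXiv}:2407.06999.

\bibitem{DV}
M.\ Dom\'inguez-V\'azquez,
Canonical extension of submanifolds and foliations in noncompact symmetric spaces.
\textit{arXiv}:1411.1683.

\bibitem{DST}
M.\ Dom\'inguez-V\'azquez, V.\ Sanmart\'in-L\'opez, H.\ Tamaru,
Codimension one Ricci soliton subgroups of solvable Iwasawa groups.
\textit{arXiv}:2102.02236.

\bibitem{H}
J.\ Heber,
Noncompact homogeneous Einstein spaces.
\textit{Invent. Math.} {\bf 133} (1998), 279--352.

\bibitem{J}
M.\ Jablonski,
Einstein solvmanifolds as submanifolds of symmetric spaces.
\textit{arXiv}:1810.11077.

\bibitem{KP}
M.\ M.\ Kerr, T.\ L.\ Payne,
Attached submanifolds beyond symmetric spaces.
\textit{arXiv}:2601.13461.

\bibitem{L}
J.\ Lauret,
Einstein solvmanifolds are standard.
\textit{Ann. of Math.} {\bf 172} (2010), 1859--1877.

\bibitem{L2}
J.\ Lauret,
Ricci soliton solvmanifolds.
\textit{J. Reine Angew. Math.} {\bf 650} (2011), 1--21.

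\bibitem{Mok}
N.\ Mok,
Extension of germs of holomorphic isometries up to normalizing constants
with respect to the Bergman metric.
\textit{J. Eur. Math. Soc.} {\bf 14} (2012), 1617--1656.

\bibitem{Moore}
J.\ D.\ Moore,
Equivariant embeddings of Riemannian homogeneous spaces.
\textit{Indiana Univ. Math. J.} {\bf 25} (1976), 271--279.

\bibitem{Mos}
G.\ D.\ Mostow,
On maximal subgroups of real Lie groups.
\textit{Ann. of Math.} {\bf 74} (1961), 503--517.

\bibitem{OV}
A.\ L.\ Onishchik, E.\ B.\ Vinberg (eds.),
\textit{Lie groups and Lie algebras III}. Springer-Verlag, Berlin, 1994.

\bibitem{T}
H.\ Tamaru,
Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds.
\textit{Math. Ann.} {\bf 351} (2011), 51--66.
Numbering as in \textit{arXiv}:0711.1022.

\bibitem{W}
T.\ H.\ Wolter,
Einstein metrics on solvable Lie groups.
\textit{Math. Z.} {\bf 206} (1991), 457--471.

\end{thebibliography}

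\end{document}
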